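\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\GRic}{\operatorname{GRic}}

\title[Lifespan of the Ricci flow and Poisson--Lie T-duality]{Courant algebroids, the lifespan of the Ricci flow, and Poisson--Lie T-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove existence, uniqueness and a blow-up criterion for the generalized Ricci flow in an arbitrary Courant algebroid over a compact manifold. We deduce that the 1-loop renormalization group flows of complete Poisson--Lie T-dual targets stay dual for as long as either of them exists, and become singular at the same time.
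\end{abstract}
\maketitle

\section{Introduction}
A 2-dimensional $\sigma$-model is specified by a Riemannian metric $g$, a 2-form $b$ and a closed 3-form $H_0$ on its target. At one loop these couplings run according to \cite{cfmp}
\begin{equation}\label{rg}
\partial_t(g+b)=-2\on{Ric}_{(g,H)},\qquad H=H_0+db,
\end{equation}
where $\on{Ric}_{(g,H)}$ is the Ricci tensor of the metric connection with torsion $-H$.

Poisson--Lie T-duality \cite{ks} relates two such models whose targets $M_1$, $M_2$ fibre over a common base $M$, and whose couplings are pulled back from one generalized metric in a Courant algebroid $E\to M$. \v Severa and Valach \cite{sv1} defined a generalized Ricci tensor in every Courant algebroid and showed that it commutes with pullbacks. The duality thus matches the right-hand sides of \eqref{rg} on $M_1$ and $M_2$, up to gauge transformations.

This is an infinitesimal statement, and two problems separate it from a statement about the flows. The first, left open in \cite{sv1}, is whether the flow in $E$ exists at all. The anchor of $E$ may have varying rank, so even after gauge fixing the equation is parabolic only along the leaves of a singular foliation. The second is whether the flow in $E$ lasts as long as the flows on $M_1$ and $M_2$. If it stopped earlier, the duality would be lost while the $\sigma$-models were still regular. This problem arises even when $M$ is a point. The targets need not have any isometries, they are often non-compact, and the gauge transformations relating their flows to the flow in $E$ could degenerate.

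In this paper we solve both problems. In every Courant algebroid over a compact base, and more generally in every Courant algebroid of bounded geometry, there is a maximal flow, unique up to gauge (Theorem \ref{thm:exist}). It stops in finite time only if the generalized Ricci tensor blows up (Theorem \ref{thm:blow}). Its lifespan is not changed by surjective pullbacks (Theorem \ref{thm:pull}). As a result, \emph{the solutions of \eqref{rg} on complete Poisson--Lie T-dual targets have the same maximal interval of existence, and are dual on all of it} (Theorem \ref{thm:main}). The same holds for compact dressing cosets (Theorem \ref{thm:coset}).

Let us compare this with earlier work. The infinitesimal statement was found without spectators in \cite{vks}, and was extended to dilatons and dressing cosets in \cite{sv2}, using the divergence operators of Garcia-Fernandez \cite{gf}. Streets, Strickland-Constable and Valach \cite{ssv} proved short-time existence and uniqueness on compact manifolds and asked for an extension criterion. They allow $V_-$ to be indefinite, but require the anchor to map $V_+$ isomorphically onto $TM$; in particular $E$ must be transitive. We use their coupling to a dilaton and make no assumption on the anchor. For dualities based on isometries, solutions are known to be mapped to solutions \cite{str,gf,dms}. Our blow-up criterion extends the theorem of \v Se\v sum \cite{ses} for the Ricci flow, and its proof adapts Simon's work on $C^0$ metrics \cite{sim}. For 2-loop results see \cite{hr}; we prove nothing beyond one loop.

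\section{Courant algebroids}
In this section we fix the notation and the class of objects we work with. Manifolds are connected and have no boundary.

A \emph{Courant algebroid (CA)} \cite{lwx} is a vector bundle $E\to M$ with a non-degenerate symmetric pairing $\la,\ra$, an anchor $\rho:E\to TM$, and a bracket on $\Gamma(E)$ such that
\begin{gather*}
[u,[v,w]]=[[u,v],w]+[v,[u,w]],\qquad [u,fv]=f[u,v]+(\rho(u)f)v,\\
\rho(u)\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra,\qquad [u,v]+[v,u]=d_E\la u,v\ra.
\end{gather*}
Here $d_E=\rho^td$, and $E^*$ is identified with $E$. It follows that $\rho$ preserves brackets, $\rho\rho^t=0$ and $[d_Ef,\cdot]=0$.

A \emph{generalized metric} $V$ is an orthogonal splitting $E=V_+\oplus V_-$ with $V_+$ positive and $V_-$ negative definite. We write $u=u_++u_-$ and $\G u=u_+-u_-$. The sections $x_i$ will always form a local orthonormal frame of $V_-$, and $x^i=-x_i$ is the dual frame. The velocity of a family $V(t)$ is the bilinear form $\dot V(u,v)=\frac12\la\dot\G u,v\ra$ on $V_+\otimes V_-$. We measure such forms with the Euclidean metric $\la\G\cdot,\cdot\ra$. This defines a distance between generalized metrics in each fibre. In an exact CA, $V_+$ is the graph of $g+b$ and $\dot V(u,v)=\partial_t(g+b)(\rho u,\rho v)$.

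All connections on $E$ will preserve the pairing. A connection is \emph{compatible} with $V$ if it preserves $V_\pm$. For a connection $\nabla$ we put $D_u=\nabla_{\rho(u)}$ and $D^2_{u,v}=D_uD_v-D_{D_uv}$. By \cite[Proposition 1]{sv1} there is $c\in\Gamma(\bigwedge^3E)$ such that
\begin{equation}\label{c}
\la[u,v],w\ra=c(u,v,w)+\la D_uv,w\ra-\la D_vu,w\ra+\la D_wu,v\ra.
\end{equation}
Applying the anchor we get $[\rho u,\rho v]=\rho(D_uv-D_vu+c(u,v,\cdot))$. Hence, if $R$ is the curvature,
\begin{equation}\label{comm}
D^2_{u,v}-D^2_{v,u}=R(\rho u,\rho v)+D_{c(u,v,\cdot)}.
\end{equation}

\begin{defn}
A \emph{tame CA} is a CA $E\to M$ together with a complete Riemannian metric $h$ on $M$, a generalized metric $U$ and a compatible connection $\nabla$, such that $\rho$, $c$ and the curvatures of $h$ and $\nabla$ are tame. Here a tensor is \emph{tame} if it and each of its covariant derivatives is bounded.
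\end{defn}

A generalized metric is tame if $\G$ is, a connection is tame if it differs from $\nabla$ by a tame tensor, and a positive density $\mu$ is tame if $\log(\mu/\mu_h)$ is. A smooth family is tame if these bounds, and the same bounds for all derivatives in the parameters, hold uniformly on compact sets of parameters. Thus a tame family on $[0,T)$ may degenerate as $t\to T$. Replacing $(U,\nabla)$ by another tame compatible pair does not change these notions. \emph{If $M$ is compact, every CA and every smooth family is tame.}

A tame family of sections $z(t)$ generates automorphisms $\Phi_t$ of $E$ by
$$\partial_t(\Phi_tu)=[z,\Phi_tu],\qquad\Phi_0=\on{id}.$$
We call $\Phi_t$ the \emph{gauge transformation} with generator $z$. It exists because $\rho(z)$ is bounded and $h$ is complete. It and its inverse preserve tameness, by Gronwall's inequality. The inverse has the generator $-\Phi_t^{-1}z$. On any geometric object $\sigma$ we have $\partial_t(\Phi_t\sigma)=\Phi_t\dot\sigma+\Ld_z\Phi_t\sigma$, where $\Ld_z$ is the Lie derivative induced by $[z,\cdot]$. For example,
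$$(\Ld_zV)(u,v)=\la[z,u],v\ra\qquad(u\in\Gamma(V_+),\ v\in\Gamma(V_-)).$$

\section{Generalized Ricci tensor}\label{sec:ric}
A \emph{divergence} is an $\R$-linear map $\dv:\Gamma(E)\to C^\infty(M)$ with $\dv(fu)=f\dv u+\rho(u)f$. Examples are $\dv_\nabla u=\on{Tr}Du$ and $\dv_\mu u=\mu^{-1}L_{\rho(u)}\mu$. Two divergences differ by $\la e,\cdot\ra$ for a section $e$, and $\dv$ is tame if $\dv-\dv_\nabla$ is. If $\mu$ is tame then so is $\dv_\mu$. One has
\begin{equation}\label{Ldiv}
\dv_{\exp(\psi)\mu}=\dv_\mu+\la d_E\psi,\cdot\ra,\qquad \Ld_z\dv_\mu=\la d_E\dv_\mu z,\cdot\ra.
\end{equation}

For $u\in\Gamma(V_+)$ and $v\in\Gamma(V_-)$ put
\begin{align}
\GRic_{V,\dv}(u,v)&=\dv[u,v]_--\rho(u)\dv v-\sum_i\la[[x_i,u]_+,v],x^i\ra,\label{gric}\\
\Sc_{V,\dv}&=-\sum_i\bigl(2(\dv x_i)^2+4\rho(x_i)\dv x_i\bigr)\label{scal}\\
&\qquad-\sum_{i,j}\bigl\la\tfrac13[x_i,x_j]_-+[x_i,x_j]_+,[x_i,x_j]\bigr\ra.\notag
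\end{align}
The first expression is a tensor and the second does not depend on the frame \cite[Sections 3 and 4]{sv2}. In the notation of that paper they are $\GRic_{V_-,\dv}(v,u)$ and $2\Sc_{V_-,\dv}$. Both are equivariant under automorphisms of $E$, and both are tame if $V$ and $\dv$ are. We abbreviate the subscript $\dv_\mu$ to $\mu$. If $\dv'=\dv+\la e,\cdot\ra$, the definitions give
\begin{equation}\label{change}
\begin{aligned}
\GRic_{V,\dv'}&=\GRic_{V,\dv}+\Ld_{e_-}V,\\
\Sc_{V,\dv'}&=\Sc_{V,\dv}+2\la e_-,e_-\ra+4\dv e_-.
\end{aligned}
\end{equation}

If $\nabla$ is compatible with $V$, we can evaluate \eqref{gric} on sections whose covariant derivatives vanish at a given point. By \eqref{c} the result is
\begin{multline}\label{gricsv}
\GRic_{V,\dv_\nabla}(u,v)=\sum_i\Bigl(\la R(\rho x_i,\rho u)v,x^i\ra\\
-\la c(x_i,u,\cdot)_+,c(v,x^i,\cdot)\ra+(D_{x_i}c)(u,v,x^i)\Bigr).
\end{multline}
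This is the tensor $\GRic^{(\nabla)}_{V_+}$ of \cite{sv1}. In an exact CA, \cite[Theorem 2]{sv1} gives
\begin{equation}\label{exact}
\GRic_{V,\mu_g}(u,v)=\on{Ric}_{(g,H)}(\rho u,\rho v).
\end{equation}

We now introduce a version of DeTurck's operator \cite{dt}. Let $\nabla$ be a tame connection, not necessarily compatible with $V$. Put $\on{Tr}_-Dy=\sum_i\la D_{x_i}y,x^i\ra$, define the section $w=w(V,\nabla,\dv)$ by
$$\la w,y\ra=\on{Tr}_-Dy-\dv y_-\qquad(y\in\Gamma(E)),$$
and set
$$P(V,\nabla)=-2\bigl(\GRic_{V,\dv}+\Ld_wV\bigr).$$
Adding $\la e,\cdot\ra$ to $\dv$ subtracts $e_-$ from $w$, so $P$ does not depend on $\dv$. If $\nabla+\alpha$ is another connection and $Z_V(\alpha):=2\sum_i\alpha(\rho x_i)x^i$, then
\begin{equation}\label{Z}
\begin{aligned}
2w(V,\nabla+\alpha,\dv)&=2w(V,\nabla,\dv)-Z_V(\alpha),\\
P(V,\nabla+\alpha)&=P(V,\nabla)+\Ld_{Z_V(\alpha)}V.
\end{aligned}
\end{equation}

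The role of the Laplacian is played by $\Delta_V=-2\sum_iD^2_{x_i,x^i}$. Let $e_A$, $e^A$ be dual frames of $E$. As $\sum\rho e_A\otimes\rho e^A=0$, we have $\sum D^2_{e_A,e^A}=\nabla_Y$ with $Y=\sum(\nabla_{\rho e_A}\rho)e^A$. The divergence of the same identity shows that $Y=-\rho(\theta)$, where $\la\theta,u\ra=\on{Tr}\bigl(X\mapsto(\nabla_X\rho)u\bigr)$. Therefore
\begin{equation}\label{lap}
\Delta_V=a\cdot D^2+D_\theta,\qquad a=\sum\G e_A\otimes e^A.
\end{equation}
The point of this formula is that $a\in\Gamma(S^2E)$ is positive definite.

\begin{prop}\label{prop:symbol}
\textup{(a)} For $u\in V_+$ and $v\in V_-$,
$$P(V,\nabla)(u,v)=\tfrac12\la(\Delta_V\G+Q)u,v\ra,$$
where $Q$ is a polynomial in $\G$ and $D\G$ with tame coefficients, of degree at most two in $D\G$. The coefficients of the terms of degree two involve only the pairing.

\textup{(b)} If $V$ is tame, the operator $y\mapsto-Z_V(\Ld_y\nabla)-2d_E\on{Tr}_-Dy$ on $\Gamma(E)$ differs from $\Delta_Vy$ by a linear expression in $y$ and $Dy$ with tame coefficients.
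\end{prop}
\begin{proof}
(a) Write $\equiv$ for equality modulo terms of the form allowed in $Q$. Let $\tilde\nabla=\nabla+\frac12\G\nabla\G$ be the projection of $\nabla$ to $V_+\oplus V_-$. We take $\dv=\dv_{\tilde\nabla}$ and use \eqref{gricsv} for $\tilde\nabla$. The first term is $\equiv0$ by the Gauss equation. So is the second, as $\tilde c-c$ is linear in $D\G$.

For sections $u$ of $V_+$ and $v,x$ of $V_-$ we have $\la Du,v\ra=\frac12\la(D\G)u,v\ra$, and so by \eqref{c}
$$\tilde c(u,v,x)=c(u,v,x)+\tfrac12\la(D_x\G)u,v\ra-\tfrac12\la(D_v\G)u,x\ra.$$
Consequently
$$\GRic_{V,\dv}(u,v)\equiv\tfrac12\sum_i\la(D^2_{x_i,x^i}\G)u,v\ra-\tfrac12\sum_i\la(D^2_{x_i,v}\G)u,x^i\ra.$$
For our divergence, $w$ is the section of $V_+$ with $\la w,u\ra=\frac12\sum\la(D_{x_i}\G)u,x^i\ra$. Using \eqref{c} again,
$$(\Ld_wV)(u,v)\equiv\la D_vw,u\ra\equiv\tfrac12\sum_i\la(D^2_{v,x_i}\G)u,x^i\ra.$$
Add the last two formulas and use \eqref{comm}.

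(b) By \eqref{c}, $[y,\cdot]=D_y+N_y$, where
$$\la N_yu,v\ra=c(y,u,v)-\la D_uy,v\ra+\la D_vy,u\ra\qquad(u,v\in E).$$
Hence
$$(\Ld_y\nabla)_X=[D_y+N_y,\nabla_X]-\nabla_{[\rho y,X]}=R(\rho y,X)-\nabla_XN_y.$$
Modulo terms linear in $y$ and $Dy$ we get, for all $v\in E$,
$$\la Z_V(\Ld_y\nabla),v\ra=2\sum_i\la D^2_{x_i,x^i}y,v\ra-2\sum_i\la D^2_{x_i,v}y,x^i\ra.$$
By \eqref{comm} this is $-\la\Delta_Vy,v\ra-2\rho(v)\on{Tr}_-Dy$, modulo terms of the same kind.
\end{proof}

\section{Generalized Ricci flow}
In this section $E$ is a tame CA.

\begin{defn}
A \emph{generalized Ricci flow} is a tame family $V(t)$ such that
\begin{equation}\label{flow}
\dot V=-2\GRic_{V,\dv}+\Ld_zV
\end{equation}
for some tame families $\dv(t)$ and $z(t)$.
\end{defn}

Gauge transformations take flows to flows. By \eqref{change}, a flow satisfies \eqref{flow} for every tame family $\dv(t)$, with a suitable $z(t)$. To single out a gauge we couple $V$ to a density, as in \cite{ssv}:
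\begin{equation}\label{sys}
\dot V=-2\GRic_{V,\mu},\qquad\dot\mu=-\Sc_{V,\mu}\,\mu.
\end{equation}

\begin{thm}\label{thm:exist}
For every tame generalized metric $V_0$ there is $T=T(V_0)\in(0,\infty]$ with the following properties.
\begin{itemize}
\item[(a)] For every tame density $\mu_0$, the system \eqref{sys} has a tame solution on $[0,T)$ starting at $(V_0,\mu_0)$. Every tame solution with these initial data is a restriction of it.
\item[(b)] Every generalized Ricci flow on $[0,T')$ starting at $V_0$ has $T'\le T$, and is a gauge transform of the flow in \textup{(a)}.
\end{itemize}
\end{thm}

We call $T(V_0)$ the \emph{lifespan} of $V_0$, and we call flows on $[0,T(V_0))$ \emph{maximal}.

\begin{rem}
Let $\nabla(t)$ be any tame family of connections compatible with the solution in (a). By \eqref{change} and \eqref{gricsv}, $\dot V=-2\GRic^{(\nabla(t))}_{V_+}+\Ld_{z_-}V$ with $z_-(t)\in\Gamma(V_-(t))$. For compact $M$ this answers the existence question of \cite[Section 4]{sv1}.
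\end{rem}

The proof needs three propositions. The first is analytic. Let $F$ be a Euclidean vector bundle with a metric connection of tame curvature, and consider the equation
\begin{equation}\label{pde}
\dot f=a\cdot D^2f+B,\qquad f(0)=f_0,
\end{equation}
for a section $f$ of $F$, where $a$ has values in $S^2E$ and $a\ge\lambda>0$.

\begin{prop}\label{prop:pde}
\textup{(a)} Suppose that $a$ is a tame family on $[0,\tau]$ and that $B$ is an affine function of $(f,Df)$ with coefficients tame on $[0,\tau]$. Then for every tame $f_0$ there is a tame solution on $[0,\tau]$.

\textup{(b)} Suppose that $a=a(f)$ and $B=B_2(f)(Df,Df)+B_1(f)Df+B_0(f)$, where the coefficients are fibre-preserving maps on $\{|f|\le\frac12\}$ with all derivatives bounded. Let $\Lambda$ be a bound for $a$, $B_2$ and their first derivatives along the fibres. There is $\delta>0$, depending only on $\lambda$, $\Lambda$ and the dimensions, and there is $\tau>0$, such that for every tame $f_0$ with $|f_0|\le\delta$ there is a tame solution on $[0,\tau]$.

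In both cases tame solutions are unique. If the data form a tame family in a parameter from a compact interval, so do the solutions. The same statements hold with $TM$ and $\nabla$ in place of $E$ and $D$.
\end{prop}

The proof is in Appendix \ref{app}. Notice that $\tau$ in (b) does not depend on the derivatives of $f_0$.

We apply it as follows. Let $U$ be any tame generalized metric and $\nabla$ a tame connection compatible with it. Write $V_+$ as the graph of a section $f$ of $F=\on{Hom}(U_+,U_-)$, and use the norms given by $U$. Then $\G$ is a universal function of $f$, whose derivative identifies $F$ with the tangent space at $V$. By Proposition \ref{prop:symbol}(a) and \eqref{lap}, the equation
\begin{equation}\label{deturck}
\dot V=P(V,\nabla)
\end{equation}
has the form required in (b), with $\lambda$ and $\Lambda$ depending only on the rank of $E$. Therefore:
\begin{itemize}
\item[$(*)$] \emph{There is $\delta>0$, depending only on the dimensions, and for every tame $U$ there is $\tau(U)>0$, such that \eqref{deturck} has a tame solution on $[0,\tau(U)]$ for every tame initial value with $|f_0|\le\delta$.}
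\end{itemize}

\begin{prop}\label{prop:dil}
Let $V(t)$, $z_0(t)$ be tame families and $\mu_0$ a tame density such that $\dot V=-2\GRic_{V,\mu_0}+\Ld_{z_0}V$. On the same time interval there is a unique tame family $\mu=\exp(\psi)\mu_0$ with $\psi(0)=0$ such that, for $z=z_0+2(d_E\psi)_-$,
\begin{equation}\label{sysz}
\dot V=-2\GRic_{V,\mu}+\Ld_zV,\qquad\dot\mu=-\Sc_{V,\mu}\,\mu+\Ld_z\mu.
\end{equation}
If $\Phi_t$ is generated by $z$, then $\Phi_t^{-1}(V,\mu)$ solves \eqref{sys}.
\end{prop}
\begin{proof}
The first equation holds for every $\psi$, by \eqref{change}. In the second we use \eqref{change} and $\dv_\mu z=\dv_{\mu_0}z+\la d_E\psi,z\ra$. The terms quadratic in $\psi$ cancel, and what remains is
\begin{equation}\label{psi}
\dot\psi=-2\dv_{\mu_0}(d_E\psi)_-+\rho(z_0)\psi+\dv_{\mu_0}z_0-\Sc_{V,\mu_0}.
\end{equation}
The first term on the right is $\Delta_V\psi$ plus a term linear in $D\psi$, so Proposition \ref{prop:pde}(a) applies. The last claim follows from equivariance.
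\end{proof}

The next proposition replaces the harmonic map flow in Hamilton's uniqueness proof \cite{ham}; compare \cite{ssv}. We obtain it from a linear equation, which spares us any analysis on the group of automorphisms of $E$.

\begin{prop}\label{prop:harm}
Let $V(t)$, $y(t)$ be tame families with $\dot V=P(V,\nabla)+\Ld_yV$, where $\nabla$ is tame and compatible with $V(0)$. For small $t$ there is a gauge transformation $\Phi_t$ with the generator $y-Z_V(\Phi_t\nabla-\nabla)$.
\end{prop}
\begin{proof}
Let $0\le s\le r\le\tau$, with $\tau$ small. By $(*)$, applied with the parameter $s$, there is a tame family $W(s,r)$ with
$$\partial_rW=P(W,\nabla),\qquad W(s,s)=V(s).$$
By Propositions \ref{prop:symbol}(b) and \ref{prop:pde}(a) there is a tame family of sections $Y(s,r)$ with
\begin{equation}\label{Y}
\partial_rY=-Z_W(\Ld_Y\nabla)-2d_E\on{Tr}_-DY,\qquad Y(s,s)=y(s),
\end{equation}
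the trace being taken over $W_-$.

We claim that $\partial_sW=\Ld_YW$. Put $W_\eta=\exp(\eta\Ld_Y)W$. By the equivariance of $P$ and by \eqref{Z},
$$\partial_rW_\eta=P(W_\eta,\nabla)+\eta\,\Ld_{Z_W(\Ld_Y\nabla)+\partial_rY}W+O(\eta^2).$$
The middle term vanishes, because sections of the form $d_Ef$ act trivially. So $\Ld_YW$ solves the linearization of \eqref{deturck} along $W(s,\cdot)$, and so does $\partial_sW$. At $r=s$ both are equal to $\dot V-P(V,\nabla)$. The claim now follows from the uniqueness in Proposition \ref{prop:pde}(a).

Define automorphisms $\Psi(s,r)$ by $\partial_s\Psi=\Ld_Y\Psi$, $\Psi(0,r)=\on{id}$, and put $p=-Z_W(\Psi\nabla-\nabla)$. The operator $\partial_s-\Ld_Y$ annihilates $W$ and $\Psi\nabla$, hence
$$\partial_sp-[Y,p]=-Z_W(\Ld_Y\nabla).$$
Together with \eqref{Y} this shows that $\partial_s-\Ld_Y$ and $\partial_r-\Ld_p$ commute. For a fixed section $u$, the family $(\partial_r-\Ld_p)\Psi u$ is thus annihilated by $\partial_s-\Ld_Y$. It vanishes at $s=0$, so it vanishes identically. We have shown that $\partial_r\Psi=\Ld_p\Psi$, and we can take $\Phi_t=\Psi(t,t)$.
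\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\nabla$ be tame and compatible with $V_0$. By $(*)$ there is a solution of \eqref{deturck} starting at $V_0$, and Proposition \ref{prop:dil} turns it into a short-time solution of \eqref{sys}.

Now let $(V,\mu)$ be any tame solution of \eqref{sys} starting at $(V_0,\mu_0)$. Apply Proposition \ref{prop:harm} with $y=2w(V,\nabla,\mu)$. By \eqref{Z} the generator of $\Phi_t$ is $2w(V,\Phi_t\nabla,\mu)$. If $(W,\nu)=\Phi_t^{-1}(V,\mu)$, then $\Phi_t^{-1}$ has the generator $z=-2w(W,\nabla,\nu)$, and $(W,\nu)$ solves \eqref{sysz} with this $z$. In particular $W$ solves \eqref{deturck}, so it is determined by $V_0$. Next, $\nu$ is determined by Proposition \ref{prop:dil}, applied with $z_0=-2w(W,\nabla,\mu_0)$. Hence $z$, $\Phi_t$ and $(V,\mu)$ are determined for small $t$. Restarting at the last time up to which two solutions agree, we get uniqueness on every interval. So there is a unique maximal solution, on some interval $[0,T)$.

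Part (b) follows from Proposition \ref{prop:dil} and uniqueness. It shows that $T$ does not depend on $\mu_0$.
\end{proof}

\begin{thm}\label{thm:blow}
Let $V(t)$ be a maximal generalized Ricci flow with lifespan $T<\infty$. Then no sequence $V(t_k)$ with $t_k\to T$ is uniformly Cauchy. For every tame family $\dv(t)$, $0\le t<T$, we have
$$\int_0^T\sup_M\bigl|\GRic_{V(t),\dv(t)}\bigr|\,dt=\infty.$$
\end{thm}
\begin{proof}
Tame solutions of \eqref{sys} can be concatenated, since the equation determines all time derivatives at the junction. The lifespan is also invariant under each automorphism $\Phi_t$. So $T(V(t))=T-t$. If $V(t_k)$ were uniformly Cauchy, we could apply $(*)$ with $U=V(t_l)$ for a large $l$. This would give $T-t_k\ge\tau(U)$ for all $k\ge l$, which is false.

For the second claim, write the flow as \eqref{flow} with the given $\dv$, and let $\Phi_t$ be generated by $z$. The maximal flow $\Phi_t^{-1}V(t)$ has the velocity $-2\Phi_t^{-1}\GRic_{V,\dv}$. If the integral were finite, this flow would be uniformly Cauchy as $t\to T$.
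\end{proof}

\section{Poisson--Lie T-duality preserves the lifespan of the flow}
Let $E\to M$ be a CA and $\phi:M'\to M$ a smooth map. A \emph{pullback} of $E$ is a CA structure on $E'=\phi^*E$, with the pulled-back pairing, such that
$$[\phi^*u,\phi^*v]=\phi^*[u,v],\qquad\phi_*\rho'(\phi^*u)=\rho(u).$$
If $E$ is tame, the pullback is \emph{tame} if $M'$ carries a metric $h'$ for which $(h',\phi^*U,\phi^*\nabla)$ makes $E'$ a tame CA and $d\phi$ is tame. Tame objects then pull back to tame objects. The condition is automatic if $M'$ is compact.

\begin{thm}\label{thm:pull}
Let $E'=\phi^*E$ be a tame pullback of a tame CA, with $\phi$ surjective. Then
$$T(\phi^*V_0)=T(V_0)$$
for every tame generalized metric $V_0$ in $E$, and maximal flows in $E$ pull back to maximal flows in $E'$.
\end{thm}

Divergences can be pulled back, by $(\phi^*\dv)(\phi^*u)=\phi^*(\dv u)$. The difficulty is that $\phi^*\dv_\mu$ need not come from a density, so that Theorem \ref{thm:exist}(a) does not apply to it. If $\dv=\dv_\nu+\la e,\cdot\ra$ for a density $\nu$, then \cite[Section 2]{sv2}
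\begin{equation}\label{der}
\la[e,u],v\ra=\dv[u,v]-\rho(u)\dv v+\rho(v)\dv u
\end{equation}
for all sections $u,v$. So the derivation $\Ld_e$ depends only on $\dv$. Let us call a pair $(V,\dv)$ \emph{symmetric} if $\Ld_eV=0$ and $\Ld_e\dv=0$.

\begin{prop}\label{prop:key}
Let $(V(t),\dv(t))$, $0\le t<T$, be a tame family of symmetric pairs in a tame CA, such that
\begin{equation}\label{sysdiv}
\dot V=-2\GRic_{V,\dv},\qquad\partial_t\dv=-\la d_E\Sc_{V,\dv},\cdot\ra.
\end{equation}
If $T<T(V(0))$, then $|\GRic_{V,\dv}|$ is bounded on $M\times[0,T)$.
\end{prop}
\begin{proof}
Choose a tame density $\nu_0$ and write $\dv=\dv_{\nu_0}+\la e_0(t),\cdot\ra$. Proposition \ref{prop:dil} with $z_0=-2(e_0)_-$ gives densities $\nu(t)$. If $\dv=\dv_\nu+\la e,\cdot\ra$, then $(V,\nu)$ solves \eqref{sysz} with $z=-2e_-$. By \eqref{Ldiv} and \eqref{change},
$$\dot e=d_E\bigl(\Sc_{V,\nu}-\Sc_{V,\dv}-\dv_\nu z\bigr)=-2d_E\bigl(\la e_-,e_-\ra+\dv_\nu e_-\bigr).$$
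We also have $[z,e]=-2d_E\la e_-,e_-\ra+2[e,e_-]$. Put $m=\dv_\nu e$. The condition $\Ld_e\dv=0$ says that $[e,e]=-d_Em$, and $\Ld_eV=0$ gives $[e,e_-]=[e,e]_-$. Hence
$$\dot e-[z,e]=-2d_E\dv_\nu e_-+2(d_Em)_-.$$

Apply the inverse of the gauge transformation generated by $z$ to all the objects, and keep their names. This does not change $\sup_M|\GRic_{V,\dv}|$. Now $(V,\nu)$ solves \eqref{sys}. By Theorem \ref{thm:exist} and the hypothesis, it extends to a tame family on the \emph{closed} interval $[0,T]$. On $[0,T)$ we have
\begin{equation}\label{e}
\dot e=-2d_E\dv_\nu e_-+2(d_Em)_-.
\end{equation}

We first control $m$. Since $\Ld_eV=0$ and $\Ld_e\dv_\nu=\la d_Em,\cdot\ra$, the equivariance of $\Sc$ and \eqref{change} give $\rho(e)\Sc_{V,\nu}=4\dv_\nu(d_Em)_-$. As $\dv_\nu d_E=0$, we obtain
$$\dot m=-\rho(e)\Sc_{V,\nu}+\dv_\nu\dot e=-2\dv_\nu(d_Em)_-.$$
This is a linear equation with coefficients tame on $[0,T]$. By Proposition \ref{prop:pde}(a), $m$ extends to a tame family on $[0,T]$. So does
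$$k(t)=e(0)+2\int_0^t(d_Em)_-\,dt'.$$
By \eqref{e} we have $e=k+d_E\omega$, where $\omega=-2\int_0^t\dv_\nu e_-\,dt'$. The function $\omega$ satisfies
$$\dot\omega=-2\dv_\nu(d_E\omega)_--2\dv_\nu k_-,$$
so it extends in the same way. Thus $e$, and with it $\GRic_{V,\dv}=\GRic_{V,\nu}+\Ld_{e_-}V$, is tame on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pull}]
Let $(V,\mu)$ be a maximal solution of \eqref{sys} starting at $V_0$, and let $T=T(V_0)$. Put $V'=\phi^*V$ and $\dv'=\phi^*\dv_\mu$. Evaluating \eqref{gric} and \eqref{scal} on pulled-back sections, as in \cite{sv1,sv2}, we get
$$\GRic_{V',\dv'}=\phi^*\GRic_{V,\mu},\qquad\Sc_{V',\dv'}=\phi^*\Sc_{V,\mu}.$$
So $(V',\dv')$ is a tame solution of \eqref{sysdiv}, and $T\le T(\phi^*V_0)$. In the same way every flow pulls back to a flow.

The right-hand side of \eqref{der} vanishes for $\dv_\mu$. Hence the derivation $\Ld_e$ of $\dv'$ annihilates all pulled-back sections, and by the Leibniz rule also all pulled-back functions. It follows that $(V',\dv')$ is symmetric. If $T<T(\phi^*V_0)$, Proposition \ref{prop:key} shows that $\phi^*\GRic_{V,\mu}$ is bounded. As $\phi$ is surjective, this contradicts Theorem \ref{thm:blow}.
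\end{proof}

For $\sigma$-models the tameness of a pullback is a consequence of completeness.

\begin{prop}\label{prop:complete}
Let $E$ be a tame CA, $U$ a tame generalized metric, $E'=\phi^*E$ an exact pullback, and $(g,H)$ the pair given by $U'=\phi^*U$. If $g$ is complete, then the pullback is tame with $h'=g$, and $H$ is tame.
\end{prop}
\begin{proof}
Let $\nabla$ be tame and compatible with $U$, and use $\phi^*\nabla$ on $E'$. The Lagrangian subbundle $\ker\rho'$ consists of the vectors $u-Ju$, where $J:U'_+\to U'_-$ satisfies $J^{-1}=-J^t$. In particular $J$ is bounded. If $l,l'$ are sections of $\ker\rho'$ and $y$ is any section, then $\la[y,l],l'\ra=0$. By \eqref{c} this means $\la D_yl,l'\ra=-c(y,l,l')$, that is,
$$\la(D_yJ)u,Ju'\ra=-c(y,u-Ju,u'-Ju').$$
Let $\mathcal A$ be the set of tensors obtained from $J$ and from pullbacks of tame tensors by sums, products and contractions. Its elements are bounded. The formula for $DJ$ and the identity $D\phi^*=\phi^*D$ show that $\mathcal A$ is closed under $D$.

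Identify $TM'$ with $U'_-$ by $\rho'$, so that $g=-\frac12\la,\ra$. Then $\rho'$ and $d\phi$ belong to $\mathcal A$. The connection $\phi^*\nabla$ becomes a metric connection on $TM'$, whose covariant derivative is the restriction of $D$ to $U'_-$. The curvature of $\phi^*\nabla$ and the torsion $-\rho'c$ belong to $\mathcal A$. Hence the Levi-Civita connection differs from this connection by an element of $\mathcal A$, and its curvature is in $\mathcal A$ as well. Finally, $-H$ is the torsion of the connection whose derivative along $\rho'(u)$, $u\in U'_+$, is $v\mapsto D_uv+c(u,v,\cdot)_-$ \cite[Proposition 2]{sv1}. So $H\in\mathcal A$.
\end{proof}

A solution of \eqref{rg} on $[0,T)$ has \emph{bounded geometry} if its metrics are complete, and their curvature, the form $H$ and each of their covariant derivatives are bounded on compact time intervals. No bound on the injectivity radius is required. We can now state our main result.

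\begin{thm}\label{thm:main}
Let $V_0$ be a generalized metric in a CA $E\to M$. Suppose that $M$ is compact or, more generally, that $E$ and $V_0$ are tame. Let $\phi_i:M_i\to M$, $i=1,2$, be surjective submersions with exact pullbacks $\phi_i^*E$, and suppose that the Poisson--Lie T-dual pairs $(g_i,H_i)$ given by $\phi_i^*V_0$ have complete metrics. Then:
\begin{itemize}
\item[(a)] Each $(g_i,H_i)$ starts a unique maximal solution of \eqref{rg} with bounded geometry, and both solutions are defined exactly on $[0,T)$, where $T=T(V_0)$.
\item[(b)] Up to gauge transformations, the two solutions are the pullbacks of one flow $V(t)$ in $E$. They are thus Poisson--Lie T-dual at every $t<T$.
\item[(c)] If $T<\infty$, then $\int_0^T\sup_{M_i}|\on{Ric}_{(g_i(t),H_i(t))}|\,dt=\infty$ for both $i$.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{prop:complete} both pullbacks are tame. A solution of \eqref{rg} starting at $(g_i,H_i)$ is tame if and only if it has bounded geometry. One implication is clear. For the other, bounded geometry bounds all covariant derivatives of $\partial_t(g+b)$, and integration in $t$ bounds $g^{\pm1}$, $b$ and, inductively, their derivatives with respect to the initial metric.

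By \eqref{exact}, equation \eqref{rg} reads $\dot V=-2\GRic_{V,\mu_g}$. The density $\mu_g$ depends equivariantly on $V$, so every flow in an exact CA is a gauge transform of a solution of \eqref{rg}. This solution is determined by its initial value. Indeed, Proposition \ref{prop:dil} with $z_0=2(d_E\log(\mu_0/\mu_g))_-$ takes it to the unique solution $(V,\mu)$ of \eqref{sys}. The generator of the transformation which does so is $-2(d_E\log(\mu/\mu_g))_-$, computed from $(V,\mu)$.

Now (a) and (b) follow from Theorems \ref{thm:exist} and \ref{thm:pull}, and (c) follows from Theorem \ref{thm:blow} applied to $\phi_i^*E$.
\end{proof}

Without spectators no hypothesis is left. In this case $E=\g$ is the quadratic Lie algebra of a connected Lie group $G$. The targets are the spaces $G/L$, where $L$ is a closed subgroup with a Lagrangian Lie algebra, and the pullbacks are $\g\times G/L$.

\begin{cor}
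Let $V_0$ be a generalized metric in $\g$. For every $L$, the maximal solution of \eqref{rg} with bounded geometry on $G/L$ has the same lifespan $T$ as the solution of the ordinary differential equation $\dot V=-2\GRic_{V,0}$ in $\g$. If $T<\infty$, then $\Sc_{V(t),0}\to+\infty$ as $t\to T$. If $\g$ is solvable, then $T=\infty$.
\end{cor}
\begin{proof}
A unit speed curve in $G/L$ has the velocity $\rho'(v(t))$ with $v(t)\in V_-$ bounded. Integrating $v(t)$ in $G$, we see that the curve has a limit at any finite time. So the metric is complete and Theorem \ref{thm:main} applies.

Let $u_a$ be an orthonormal basis of $V_+$. The indices $a,b$ will refer to $V_+$ and $i,j,k$ to $V_-$. Then
$$\Sc=\tfrac13\sum c_{ijk}^2-\sum c_{ija}^2,\qquad\GRic(u_b,x_i)=-\sum_{j,a}c_{bja}c_{ija}.$$
Let the bases move by $\dot u_a=-\sum_i\dot V(u_a,x_i)x_i$ and $\dot x_i=-\sum_a\dot V(u_a,x_i)u_a$. The terms of $\dot\Sc$ containing $c_{ijk}$ cancel, and we get
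$$\dot\Sc=4\sum\dot V(u_b,x_i)\,c_{bja}c_{ija}=8|\GRic|^2.$$
If $T<\infty$, Theorem \ref{thm:blow} and the Cauchy--Schwarz inequality give $\Sc\to+\infty$.

It remains to show that $\Sc\le0$ if $\g$ is solvable. Let $\beta$ be the Killing form and let $y$ run over a basis orthonormal for $\la\G\cdot,\cdot\ra$. Expanding both sides in the basis $u_a,x_i$, one finds
$$-12\Sc=|c|^2+3\sum\beta(y,y)-2\sum\beta(y,\G y),$$
where $|c|^2$ is summed over all ordered triples of basis vectors. Let $\mathfrak z=[\g,\g]^\perp$ be the centre and $\mathfrak i=\mathfrak z\cap[\g,\g]$. By Cartan's criterion, $\mathfrak i^\perp=\mathfrak z+[\g,\g]$ lies in the kernel of $\beta$. Adapt the basis to the Euclidean orthogonal splitting $\g=\mathfrak i\oplus\mathfrak m\oplus\G\mathfrak i$, where $\mathfrak i\oplus\mathfrak m=\mathfrak i^\perp$. The last sum vanishes, since $y$ or $\G y$ lies in $\mathfrak i^\perp$.

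For $y\in\G\mathfrak i$ the map $\on{ad}_y$ kills $\mathfrak i$ and has values in $\mathfrak i^\perp$. So $\beta(y,y)$ is the trace of $\on{ad}_y^2$ on $\mathfrak i^\perp/\mathfrak i\cong\mathfrak m$. It is therefore at least $-\sum c(y,y',y'')^2$, where $y',y''$ run over the basis of $\mathfrak m$. Each of these squares occurs three times in $|c|^2$. Hence $\Sc\le0$.
\end{proof}

\begin{rem}
If $L$ is an abelian normal subgroup, the couplings on the group $G/L$ are invariant. For invariant couplings, the blow-up of the scalar curvature and the global existence on solvable groups are due to Fusi, Lafuente and Stanfield \cite{fls}, and we followed their strategy. The corollary covers also the targets with no isometries.
\end{rem}

\section{Dressing cosets}
Poisson--Lie T-duality has a gauged version \cite{ks2}, which we describe following \cite{sv2}. Let $K$ be a compact connected Lie group. Let $\chi:\mathfrak k\to\Gamma(E)$ be a bracket-preserving, pointwise injective linear map which spans an isotropic subbundle $I$ and generates an action of $K$ on $E$.

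A \emph{compact dressing coset} of $E$ is a quotient $M'/K$, where $M'$ is compact, $\phi:M'\to M$ is a surjective submersion with an exact pullback $E'$, and $\phi^*\chi$ generates an action of $K$ which is free on $M'$. Put $I'=\phi^*I$. The invariant sections of $I'^\perp$, modulo those of $I'$, are the sections of an exact CA $\bar E\to M'/K$ \cite{bcg}. A $K$-invariant generalized metric $V$ in the bundle $I^\perp/I$ gives a generalized metric $\bar V$ in $\bar E$. The $\sigma$-models obtained from the same $V$ are dual to each other.

\begin{thm}\label{thm:coset}
Suppose that $E$ has a compact dressing coset. Then every invariant generalized metric $V_0$ in $I^\perp/I$ extends to a family $V(t)$, $0\le t<T$, of such metrics, with the property that $\bar V(t)$ is a maximal generalized Ricci flow on every compact dressing coset of $E$. In particular, all these flows have the same lifespan.
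\end{thm}
\begin{proof}
Choose an invariant complement $N$ of $I$ in $I^\perp$, and view $V$ as a splitting $N=V_+\oplus V_-$. The definitions in Section \ref{sec:ric}, formula \eqref{change} and Proposition \ref{prop:symbol}(a) do not use the positivity of the first summand. We apply them to $E=V_-^\perp\oplus V_-$ and restrict all bilinear forms to $V_+\otimes V_-$.

Let $V$ and $\mu$ be invariant, and fix a compact dressing coset. The divergence $\dv'=\phi^*\dv_\mu$ is invariant. It vanishes on invariant sections of $I'$, because $\dv_\mu\chi=0$ and $\mathfrak k$ is unimodular. So it descends to a divergence $\overline\dv$ on $\bar E$. As in \cite{sv2}, evaluating \eqref{gric} and \eqref{scal} on invariant sections of $\phi^*N$ shows that $\phi^*\GRic_{V,\mu}$ and $\phi^*\Sc_{V,\mu}$ descend to $\GRic_{\bar V,\overline\dv}$ and $\Sc_{\bar V,\overline\dv}$. In particular $\GRic_{V,\mu}$ and $\Sc_{V,\mu}$ do not depend on $N$. They are therefore equivariant under gauge transformations generated by invariant sections of $I^\perp$; such transformations fix $\chi$ and act on $I^\perp/I$.

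The pair $(\bar V,\overline\dv)$ is symmetric. Indeed, the derivation of $\dv'$ annihilates all pulled-back sections, including $\phi^*\chi$. So it descends to a derivation of $\bar E$ preserving $\bar V$ and $\overline\dv$, and by \eqref{der} this is the derivation of $\overline\dv$.

We now solve \eqref{sys} on $M$ for invariant pairs. Let $U$ be an invariant generalized metric in $N$, and let $\nabla$ be an invariant connection on $E$ preserving $U_\pm$ and $I$. Then $w$ is a section of $I^\perp$. To the right-hand side of \eqref{deturck}, written for the section $f$ of $\on{Hom}(U_+,U_-)$, add the Casimir term $\sum_j\Ld_{\chi(s_j)}^2f$. Here $s_j$ is an orthonormal basis of $\mathfrak k$ for an invariant inner product. The principal symbol becomes
$$2|(\rho^t\xi)_-|^2+\sum_j\la\rho^t\xi,\chi(s_j)\ra^2\qquad(\xi\in T^*M).$$
Suppose that it vanishes. Then $\rho^t\xi$ is a null vector in $V_+\oplus I$, so $\rho^t\xi=\chi(s)$ for some $s\in\mathfrak k$. At a point of $M'$ above, $\phi^*\chi(s)=\rho'^{\,t}\phi^*\xi$ has zero anchor, so $s=0$ by freeness. Since $\rho'^{\,t}\phi^*$ is injective, $\xi=0$.

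The modified equation is thus strictly parabolic, and Proposition \ref{prop:pde}(b) applies with $D=\nabla$. By uniqueness, a solution with invariant initial value is invariant, and so the added term vanishes on it. We solve \eqref{psi} in the same way. The resulting $z$ is an invariant section of $I^\perp$, and a gauge transformation gives an invariant solution of \eqref{sys}.

Let $(V,\mu)$ be an invariant solution on $[0,T)$ which starts at $V_0$ and cannot be extended. It does not depend on the choice of the coset. If $T<\infty$, then $\GRic_{V,\mu}$ is unbounded. Otherwise $V(t)$ would converge uniformly. By the compactness of $M$, the constants $\lambda$, $\Lambda$, and hence $\delta$, could then be chosen the same for all $U=V(t)$. Taking $U=V(t_0)$ with $t_0$ close to $T$, we could restart at any later time and continue for the fixed time $\tau(U)$, and so extend the solution past $T$.

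On any compact dressing coset, $(\bar V,\overline\dv)$ is a symmetric solution of \eqref{sysdiv}. Hence $T\le T(\bar V_0)$, and Proposition \ref{prop:key} excludes a strict inequality.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:pde}}\label{app}
We combine elliptic regularization, as in \cite{or}, with Bernstein estimates of the type used in \cite{shi,sim}. We write $\kappa$ for any tame tensor built from the background and $*$ for any contraction. The only properties of $D$ that we need are, for any tensor $\sigma$,
\begin{equation}\label{rules}
\begin{gathered}
D\sigma=\kappa*\nabla\sigma,\qquad\on{Alt}D^2\sigma=\kappa*D\sigma+\kappa*\sigma,\\
\nabla D\sigma=D\nabla\sigma+\kappa*\nabla\sigma+\kappa*\sigma.
\end{gathered}
\end{equation}
The second is \eqref{comm}, and the others follow from $D=\nabla_\rho$. They hold also for $D=\nabla$.

\subsection*{Regularization}
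For $0<\varepsilon\le1$, replace $E$ by $E\oplus TM$ with the anchor $(u,X)\mapsto\rho(u)+\varepsilon X$, and replace $a$ by $a\oplus h^{-1}$. We may assume $\lambda\le1\le\Lambda$. This adds $\varepsilon^2\on{Tr}_h\nabla^2f$ to \eqref{pde}. Formula \eqref{comm} remains true for the arguments $(u,X)$, $(v,Y)$ if $c(u,v,\cdot)$ is replaced by
$$\bigl(c(u,v,\cdot),\ (\nabla_X\rho)v-(\nabla_Y\rho)u\bigr).$$
So \eqref{rules} holds for the new $D$, with bounds independent of $\varepsilon$.

The new equation is uniformly parabolic with scalar principal symbol. The standard local theory applies to it (\cite{lsu}; in the non-compact case one uses the Schauder estimates in exponential charts, see also \cite{shi}). It gives a tame solution for a short time, depending tamely on parameters. In case (a) this solution exists on all of $[0,\tau]$. In case (b) it continues as long as $|f|\le\frac14$ and its derivatives stay bounded. It is therefore enough to bound $f$ and all its derivatives on $[0,\tau]$ independently of $\varepsilon$, and then to let $\varepsilon\to0$ using the Arzel\`a--Ascoli theorem.

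Put $\square=\partial_t-a\cdot D^2$. For any tensor $\sigma$,
\begin{equation}\label{boch}
\square|\sigma|^2\le2|\sigma||\square\sigma|-2\lambda|D\sigma|^2.
\end{equation}
The maximum principle for $\square$ holds for tame functions, also when $\varepsilon=0$, because $M$ has an exhaustion function with bounded gradient and Hessian. By \eqref{rules},
\begin{equation}\label{Dbox}
\square D\sigma=D\square\sigma+Da*D^2\sigma+a*(\kappa*D^2\sigma+\kappa*D\sigma+\kappa*\sigma).
\end{equation}

\subsection*{Linear systems and uniqueness}
Suppose that a tame $\sigma$ satisfies
\begin{equation}\label{lin}
\square\sigma=b_1*D\sigma+b_0*\sigma+b,
\end{equation}
and that we have bounds for $a$, $b_1$, $b_0$, $b$, $\sigma(0)$ and all their $D$-derivatives. By \eqref{boch}, $\square|\sigma|^2\le C|\sigma|^2+|b|^2$, which bounds $\sigma$. By \eqref{Dbox}, the pair $(\sigma,D\sigma)$ solves a system of the same kind. By induction we get bounds for all $D^l\sigma$.

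If $b=0$ and $\sigma(0)=0$, the same inequality gives $\sigma=0$. The difference of two tame solutions of \eqref{pde} satisfies such a system, and this proves uniqueness. We have also bounded all $D^lf$ in case (a).

\subsection*{The derivatives $D^lf$ in case (b)}
Constants $C_0$ depend only on $\lambda$, $\Lambda$ and the dimensions. Constants $C$ may depend on the equation, and constants $C'$ also on $f_0$. Put $p=|Df|^2$ and $q=|D^2f|^2$.

Take $\delta\le\lambda/(8\Lambda)$. As long as $|f|\le2\delta$, \eqref{boch} gives
$$\square|f|^2\le-2\lambda p+4\delta\bigl(\Lambda p+Cp^{1/2}+C\bigr)\le-\lambda p+C.$$
So $|f|^2\le\delta^2+Ct$. The bound $|f|\le2\delta$ therefore persists up to $\tau=2\delta^2/C$, which does not depend on $f_0$.

By \eqref{Dbox} we have $|\square Df|\le C_0(p^{1/2}q^{1/2}+p^{3/2})+C(q^{1/2}+p+1)$, and so
$$\square p\le-\lambda q+C_0p^2+C.$$
Let $A=\lambda/(8C_0)$, and decrease $\delta$ so that $4\delta^2\le A$ and $256\Lambda^2\delta^2\le\lambda^2A$. This is the final choice of $\delta$. The cross term in $\square\bigl((A+|f|^2)p\bigr)$ is at most
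$$8\Lambda|f|\,p\,q^{1/2}\le\lambda Aq+\tfrac\lambda4p^2.$$
Hence
$$\square\bigl((A+|f|^2)p\bigr)\le-\tfrac\lambda2p^2+Cp+C\le C,$$
and $p\le C'$ on $[0,\tau]$.

Now $\square p\le-\lambda q+C'$. Using \eqref{Dbox} again we get $|\square D^2f|\le C'(|D^3f|+q+1)$, and so
$$\square q\le-\lambda|D^3f|^2+C'(q^{3/2}+1).$$
If $A'$ is large compared with the bound for $p$, the cross term in $\square\bigl((A'+p)q\bigr)$ is at most
$$8\Lambda p^{1/2}q\,|D^3f|\le\lambda A'|D^3f|^2+\tfrac\lambda2q^2.$$
Hence $\square\bigl((A'+p)q\bigr)\le-\frac\lambda2q^2+C'(q^{3/2}+1)\le C'$, and $q\le C'$.

Let $l\ge3$ and suppose that $D^jf$ is bounded for $j<l$. Iterating \eqref{Dbox}, we see that each term of $\square D^lf$ contains at most one factor $D^lf$ or $D^{l+1}f$, and no higher derivative. So $|\square D^lf|\le C'(|D^{l+1}f|+|D^lf|+1)$, and \eqref{boch} bounds $D^lf$.

\subsection*{The remaining derivatives}
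So far we control only derivatives along the image of the anchor. We show by induction on $k$ that all $D^l\nabla^kf$ are bounded, in both cases (a) and (b). This is known for $k=0$.

Apply $\nabla^k$, $k\ge1$, to the equation. By the chain rule, the right-hand side becomes $a\cdot\nabla^kD^2f$ plus an affine function of $\nabla^kDf$ and $\nabla^kf$. The coefficients of this function depend smoothly on the tensors $\nabla^jD^lf$ with $j<k$ and $l\le2$. By \eqref{rules},
$$\nabla^jD^lf=D^l\nabla^jf+\sum_{l'<l,\ j'\le j}\kappa*D^{l'}\nabla^{j'}f.$$
Thus $\sigma=\nabla^kf$ solves a system \eqref{lin} whose coefficients are functions of the $D^l\nabla^jf$ with $j<k$. All their $D$-derivatives are bounded by the induction hypothesis. Hence all $D^l\nabla^kf$ are bounded.

A derivative in a parameter commutes with $D$, so it can be treated as one more component of $\nabla$. Time derivatives are bounded using the equation. None of the bounds depends on $\varepsilon$, and the proof is complete. \qed

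\end{document}
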